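\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Level Repulsion and Optimal $n$-Level Wegner Estimates in the Lattice Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfE}{{\mathbf E}}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $n$-point eigenvalue correlation function of the Anderson model on a large cube in $\ZM^d$, $d\ge2$, is bounded by a multiple of $\prod_{i<j}|E_i-E_j|^\beta$, with $\beta=1$ for real hopping and $\beta=2$ in a magnetic field. The bound holds at all energies and for all bounded, compactly supported single-site densities. It raises the power of the interval length in the $n$-level Wegner estimate from $n$ to $n(n+1)/2$, respectively $n^2$. The constant is exponential in the side of the cube, and a local version is uniform in the volume. In the real case, both the power and the exponential form of the constant are optimal. For arbitrary background operators and arbitrary independent potentials, where the power $n$ cannot be raised, we find the best constant: the number of eigenvalues in an interval is dominated, in increasing convex order, by a sum of independent Bernoulli variables.
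\end{abstract}

\section{Introduction: Eigenvalue Counting and Level Repulsion}

Much of what is known about the energy levels of a disordered system rests on bounds for the probability that several levels lie close together. The classical bounds say that, up to constants, levels cluster no more than independent random variables do. In a finite system one expects more, since eigenvalues tend to avoid each other. The aim of this article is to prove this repulsion for the lattice Anderson model, with the exponents of random matrix theory.

Let $\Lambda\subset\ZM^d$ be finite and consider
\begin{equation}\label{model}
H=H_0+V\qquad\mbox{on }\ell^2(\Lambda),
\end{equation}
where $H_0$ is a fixed selfadjoint matrix and $V$ is diagonal with independent real entries $V_x$. We write $N_J$ for the number of eigenvalues of $H$ in an interval $J$. For $\Delta\subset\Lambda$, let $P_\Delta$ be the projection onto $\ell^2(\Delta)$, and let $g_\Delta(z)=P_\Delta(H-z)^{-1}P_\Delta$, acting on $\ell^2(\Delta)$. The estimates of Wegner \cite{We} ($n=1$) and Minami \cite{Mi} ($n=2$) were extended to all orders by Bellissard, Hislop and Stolz \cite{BHS}; see also Graf and Vaghi \cite{GV}.

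\begin{theo}[\cite{BHS}]\label{th-old}
Suppose that the $V_x$ have a common bounded density $\rho$. Then, for $\Im z>0$ and $|\Delta|=n$,
\begin{equation}\label{old}
\EM\det\{\Im g_\Delta(z)\}\le\pi^n\|\rho\|_\infty^n,\qquad
\PM(N_J\ge n)\le\frac{\pi^n}{n!}\,\|\rho\|_\infty^n|J|^n|\Lambda|^n .
\end{equation}
\end{theo}

Combes, Germinet and Klein \cite{CGK} removed the factor $\pi^n$ from the second bound. They also treated arbitrary atomless distributions, with $\|\rho\|_\infty|J|$ replaced by eight times the concentration function. Germinet and Klopp \cite{GK} improved the prefactor in the localized regime when the density of states is small. Estimates of Minami type, or the Poisson statistics that they imply, have since been obtained for other models; see for instance \cite{TV,DE,Ha}. For disjoint intervals, Aizenman and Warzel \cite{AW} showed that the two-point function can be unbounded, and they bounded the $n$-point function under a condition on the eigenfunction profiles. Klopp \cite{Kl} proved decorrelation estimates at two energies.

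The power $|J|^n$ in (\ref{old}) is correct for $H_0=0$. On the other hand, von Neumann and Wigner \cite{NW} observed that an $n$-fold eigenvalue at a given energy has codimension
\begin{equation}\label{nu}
\nu=n+\beta\,\frac{n(n-1)}2
\end{equation}
among real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. This suggests the power $|J|^\nu$, and bounds of this kind are known for Wigner matrices \cite{ESY}. In the Anderson model only the diagonal is random. The counting argument then requires the products of the $n$ eigenfunctions to be linearly independent, which is Arnold's transversality condition \cite{CdV}. This condition fails for some potentials, even on large cubes. For $d=1$ there is a deterministic, exponentially small lower bound on all spacings \cite{RKFS}. For finite-volume models at weak disorder, GOE limits on the scale of the mean spacing appear in the recent preprint \cite{Un}. We do not know of an earlier estimate for $d\ge2$ with a power of $|J|$ larger than $n$, valid down to arbitrarily short intervals.

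We improve Theorem~\ref{th-old} in two ways. First, for nearest-neighbor hopping and bounded potentials on a cube of side $L\ge L_0(n,d)$, $d\ge2$, we prove
\[
\PM(N_J\ge n)\le e^{CL}|J|^{\nu}
\]
at every energy and every disorder strength. This follows from a Vandermonde bound on the $n$-point function, which also shows that the expected determinant in (\ref{old}) tends to zero with $\Im z$ when $n\ge2$. The gain over (\ref{old}) sets in when $|J|$ is exponentially small in $L$, and we show that in general it cannot set in earlier. Second, for arbitrary $H_0$ and arbitrary distributions, we find the best constant in the factorial moment bound. This sharpens the counting estimates of \cite{BHS,CGK} for all volumes and all intervals.

\subsection{Contents of this Article}

Section~\ref{sec-results} contains the level repulsion estimate, Theorem~\ref{th-main}, the derivation of its consequences, and the sharp general counting estimate, Theorem~\ref{th-convex}. Theorem~\ref{th-main} is proved in section~\ref{sec-proof}. Section~\ref{sec-opt} deals with its optimality. The proof of Theorem~\ref{th-convex} is independent of the rest and is given in the appendix.

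\section{The Main Results}\label{sec-results}

Distances in $\ZM^d$ are measured in the $\ell^1$-norm, and $e_1,\dots,e_d$ are the unit vectors. A cube of side $L$ is a translate of $\{1,\dots,L\}^d$. Unless stated otherwise, $d\ge2$, the set $\Lambda$ is a finite rectangular box, and the following hypotheses hold with some $M\ge1$.

\begin{itemize}
\item[(H1)] The $V_x$ are independent and have densities $\rho_x\le M\chi_{[-M,M]}$.
\item[(H2)] The matrix elements $h_{xy}$ of $H_0$ have modulus one if $|x-y|=1$ and vanish otherwise.
\item[(H3)] One of two cases holds. In the {\it real case}, all $h_{xy}$ are real, and we put $\beta=1$, $\KM=\RM$. In the {\it magnetic case}, the product $e^{i\theta}$ of the $h_{xy}$ around each plaquette parallel to $e_1,e_2$ satisfies $|\sin\theta|\ge1/M$, and we put $\beta=2$, $\KM=\CM$.
\end{itemize}

The main examples are the lattice Laplacian and the magnetic Laplacian with constant flux $\theta\notin\pi\ZM$. A periodic background potential, or any bounded one, can be absorbed into $V$. Throughout, $\nu$ is given by (\ref{nu}).

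\subsection{A Vandermonde Bound on the Correlation Functions}

The discriminant of $H$ is a nonzero polynomial in $V$, so the eigenvalues $\lambda_1\le\dots\le\lambda_{|\Lambda|}$ are almost surely simple. Let $\psi_1,\dots,\psi_{|\Lambda|}$ be normalized eigenfunctions. For an $n$-tuple $\bfa=(a_1,\dots,a_n)$ of distinct indices and a set $B\subset\Lambda$, put
\[
\lambda_\bfa=(\lambda_{a_1},\dots,\lambda_{a_n}),\qquad
W_B(\bfa)=\det\big(\langle\psi_{a_i},P_B\psi_{a_j}\rangle\big)_{i,j=1}^n\in[0,1].
\]

\begin{theo}\label{th-main}
For every $n\ge1$ there are $L_0=L_0(n,d)$ and $C=C(n,d,M)$ with the following property. For every cube $B\subset\Lambda$ of side $L\ge L_0$ and every Borel function $\varphi\ge0$ on $\RM^n$,
\begin{equation}\label{main}
\EM\sum_\bfa W_B(\bfa)^{32n\nu}\,\varphi(\lambda_\bfa)\;\le\;
e^{CL}\int_{\RM^n}\varphi(E)\prod_{i<j}|E_i-E_j|^\beta\,dE .
\end{equation}
In particular, if $\Lambda=B$, then $W_B=1$, and the $n$-point correlation function of the eigenvalues is at most $e^{CL}\prod_{i<j}|E_i-E_j|^\beta$.
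\end{theo}

The right side of (\ref{main}) does not depend on $\Lambda$. Thus eigenfunctions that are localized in a common cube have repelling eigenvalues, however large the surrounding system is.

\subsection{The $n$-level Wegner Estimate with the Wigner--Dyson Exponent}

\begin{coro}\label{cor}
Let $n\ge2$, and let $\Lambda$ be a cube of side $L\ge L_0(n,d)$. For every bounded interval $J$,
\begin{equation}\label{wegner}
\PM(N_J\ge n)\le\EM\binom{N_J}{n}\le e^{CL}|J|^\nu .
\end{equation}
For $|\Delta|=n$, $E\in\RM$ and $0<\eta\le1/2$,
\begin{equation}\label{det}
\EM\det\{\Im g_\Delta(E+i\eta)\}\le e^{CL}\,\eta^{n-1}\,|\log\eta|^{2-\beta}.
\end{equation}
If instead $\Lambda$ is any box containing a cube $B$ of side $L\ge L_0(n,d)$, then (\ref{wegner}) holds for the number of eigenvalues $\lambda_a\in J$ with $\|P_B\psi_a\|^2\ge1-\frac1{2n}$.
\end{coro}

\begin{pf}
For (\ref{wegner}), take $\varphi=\chi_{J^n}$ in (\ref{main}). In the last statement, the positive semidefinite matrix $\big(\langle\psi_{a_i},(1-P_B)\psi_{a_j}\rangle\big)$ has trace at most $1/2$. Hence $W_B(\bfa)\ge2^{-n}$, and the same $\varphi$ works.

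The bound (\ref{det}) is trivial if $|E|>M+2d+1$, since then $\Im g_\Delta\le\eta$. Otherwise we use, as in \cite{BHS}, that the principal $n\times n$ minors of $\Im(H-E-i\eta)^{-1}$ are positive and add up to the $n$-th elementary symmetric function of its eigenvalues. By (\ref{main}), the left side of (\ref{det}) is therefore at most
\[
\frac{e^{CL}}{n!}\int_{[-C,C]^n}\prod_{i<j}|t_i-t_j|^\beta\prod_{k}\frac{\eta\,dt_k}{t_k^2+\eta^2}
\;\le\; e^{CL}\prod_{k=1}^n\int_{-C}^C\frac{|2t|^{\beta(k-1)}\,\eta\,dt}{t^2+\eta^2}.
\]
Here we ordered the variables so that $|t_1|\le\dots\le|t_n|$. The factor with $k=1$ is at most $\pi$. The factor with $k=2$ is $O(\eta|\log\eta|^{2-\beta})$, and all others are $O(\eta)$.
\end{pf}

For $n=2$, Minami's factor $|J|^2$ becomes $|J|^3$, or $|J|^4$ in a magnetic field. Similarly, (\ref{main}) shows that the smallest spacing in a cube is below $s$ with probability at most $e^{CL}s^{1+\beta}$.

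\subsection{The Best Constant for General Hamiltonians}

The next result needs none of (H1)--(H3).

\begin{theo}\label{th-convex}
Let $\Lambda$ be any finite set, $H_0$ any selfadjoint matrix, and $V_x$ any independent real random variables. Let $J=(E_-,E_+]$ and $p_x=\sup_t\PM(V_x\in J+t)$. Let $\mathcal B$ be a sum of independent Bernoulli variables with means $p_x$, $x\in\Lambda$. Then
\begin{equation}\label{convex}
\EM\,\varphi(N_J)\le\EM\,\varphi(\mathcal B)
\end{equation}
for every nondecreasing convex function $\varphi$ on $\{0,1,2,\dots\}$. Consequently,
\begin{equation}\label{binomial}
\EM\binom{N_J}{n}\le\sum_{|\Delta|=n}\ \prod_{x\in\Delta}p_x,
\qquad\quad \PM(N_J\ge n)\le e\,\PM(\mathcal B\ge n).
\end{equation}
\end{theo}

In the setting of Theorem~\ref{th-old}, the first bound is at most $\binom{|\Lambda|}{n}(\|\rho\|_\infty|J|)^n$. For singular distributions it removes the factor $8^n$ of \cite{CGK}. Suitable diagonal matrices $H_0$ bring the law of $N_J$ arbitrarily close to that of $\mathcal B$. Hence (\ref{convex}) and the moment bound are optimal for every $n$, $\Lambda$, $J$ and every choice of distributions. The tail bound is optimal up to the factor $e$.

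\section{The Level Repulsion Estimate}\label{sec-proof}

The proof of Theorem~\ref{th-main} has three steps. We first show that $n$ eigenfunctions remain linearly independent on every small cube, outside an event of very small probability. We then deduce that their products are linearly independent. Finally, a change of variables produces the Vandermonde factor.

Fix a cube $B\subset\Lambda$ of side $L$. The constants $c,C>0$ may change from line to line. They depend only on $n,d,M$ and on the integer $K$ in the statement at hand. Constants and powers of $L$ are absorbed into $e^{CL}$. When we bound a probability by $e^{CL}\delta^K$, we may assume that $\delta\le e^{-C'L}$ for any fixed constant $C'$, and we do so without further comment. The events defined below by quantifiers are semialgebraic, hence measurable.

We write $H_{U,U'}$ for the block of $H$ with rows $U$ and columns $U'$, and $H_U=H_{U,U}$. The $k$-th smallest singular value of a matrix $A$ is $\sigma_k(A)$.

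\subsection{Polynomials and a Schur Complement}

For a polynomial $q$, let $\|q\|$ be the largest modulus of its coefficients.

\begin{lemma}\label{lem-poly}
Let $q\ne0$ be a complex polynomial in $r$ of the variables $V_x$, of degree at most two in each. Then $\EM|q(V)|^{-1/4}\le C^r\|q\|^{-1/4}$.
\end{lemma}

\begin{pf}
For $r=1$, write $q(v)=a\prod_j(v-z_j)$ with at most two factors, so that $\|q\|\le|a|\prod_j(1+|z_j|)$. By (H1), the expectation of $\big((1+|z|)/|V_x-z|\big)^{1/2}$ is bounded uniformly in $z\in\CM$. The Schwarz inequality gives the claim. For $r>1$, write $q=\sum_jq_jV_x^j$ and choose $j$ with $\|q_j\|=\|q\|$. The average of $|q|^{-1/4}$ over $V_x$ is at most $C|q_j|^{-1/4}$, and we conclude by induction.
\end{pf}

Consider a family of shortest lattice paths in $\Lambda$ that have mutual distance at least $2$. Let $S'$ be the set of their initial points, $S$ the set of their endpoints, and $\Gamma$ their union. Let $\Omega$ consist of $\Gamma$ and all its neighbors in $\Lambda$.

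\begin{lemma}\label{lem-schur}
Let $|E|\le M+2d+2$ and $0<\delta<1$. There is a random square matrix $A$, with columns indexed by $\Omega\setminus S$, which does not depend on $(V_x)_{x\in S'}$ and has the following properties.
\begin{itemize}
\item[(a)] If $\|\psi\|=1$, $\|(H-E)\psi\|\le2\delta$ and $\|P_S\psi\|\le\delta$, then $\|A\,\psi|_{\Omega\setminus S}\|\le C\delta^{1/2}$.
\item[(b)] $\PM(\sigma_k(A)\le\eta)\le C^{|\Omega|}\eta^{k/8}$ for all $\eta>0$ and $1\le k\le|\Omega\setminus S|$.
\end{itemize}
\end{lemma}

\begin{pf}
Put $z=E+i\delta$, $\Omega^c=\Lambda\setminus\Omega$, and
\[
\Xi=H_{\Omega,\Omega^c}(H_{\Omega^c}-z)^{-1},\qquad\Sigma=\Xi H_{\Omega^c,\Omega},\qquad Y=i+\Sigma .
\]
Then $\Im Y=1+\delta\,\Xi\Xi^*$. This gives $\|Y^{-1}\|\le1$. Since $Y^{-1}(\Im Y)(Y^{-1})^*=-\Im Y^{-1}$, it also gives $\|Y^{-1}\Xi\|\le\delta^{-1/2}$. The matrix
\[
\tilde A=Y^{-1}(H_\Omega-z-\Sigma)=Y^{-1}(H_\Omega-z+i)-1
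\]
has norm at most $C$. Let $A$ be obtained from $\tilde A$ by deleting the rows in $S'$ and the columns in $S$. The rows and columns of $\Sigma$ indexed by $\Gamma$ vanish. Hence $V_x$, for $x\in S'$, occurs only in row $x$ of $\tilde A$, and it does not occur in $A$.

For (a), let $u=(H-z)\psi$, so that $\|u\|\le3\delta$. Eliminating $\psi|_{\Omega^c}$ gives $\tilde A\,\psi|_\Omega=Y^{-1}(u|_\Omega-\Xi\,u|_{\Omega^c})$. This vector has norm at most $6\delta^{1/2}$, and (a) follows.

For (b), note that $|\det A|=|q|/|\det Y|$, where $q$ is the determinant of $H_\Omega-z-\Sigma$ with the rows in $S'$ and the columns in $S$ deleted. View $q$ as a polynomial in $(V_x)_{x\in\Omega\setminus\Gamma}$. Up to sign, the coefficient of the product of all these variables is $\det(H-z)_{\Gamma\setminus S',\Gamma\setminus S}$. The last matrix has one diagonal block for each path $x_0,\dots,x_l$. This block has rows $x_1,\dots,x_l$ and columns $x_0,\dots,x_{l-1}$, so it is triangular with diagonal entries $h_{x_jx_{j-1}}$. Thus $\|q\|\ge1$, and $\EM|q|^{-1/4}\le C^{|\Omega|}$ by Lemma~\ref{lem-poly}.

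To estimate $\det Y$, let $U$ be the set of sites of $\Omega^c$ adjacent to $\Omega$, and let $g$ be the compression of $(H_{\Omega^c}-z)^{-1}$ to $\ell^2(U)$. As $\Im g\ge0$, we have $\|(1-ig)^{-1}\|\le1$ and $\|(1-ig)^{-1}g\|\le2$. Therefore
\begin{align*}
|\det Y|=|\det(1-igH_{U,\Omega}H_{\Omega,U})|&\le C^{|U|}|\det(1-ig)|\\
&=C^{|U|}\,\frac{|\det(H_{\Omega^c}-z-iP_U)|}{|\det(H_{\Omega^c}-z)|}.
\end{align*}
Let $\tilde q=\det(H_{\Omega^c}-z)$, viewed as a polynomial in $(V_x)_{x\in U}$. The numerator is at most $(M+2)^{|U|}\|\tilde q\|$. Since $|U|\le2d|\Omega|$, Lemma~\ref{lem-poly} gives $\EM|\det Y|^{1/4}\le C^{|\Omega|}$.

By the Schwarz inequality, $\EM|\det A|^{-1/8}\le C^{|\Omega|}$. If $\sigma_k(A)\le\eta$, then $|\det A|\le C^{|\Omega|}\eta^k$, so (b) follows from Chebyshev's inequality.
\end{pf}

\subsection{Unique Continuation}

Probabilistic unique continuation on the lattice was developed for Bernoulli potentials in \cite{DS,LLZ}. We need a statement of a different form, in which the exceptional probability is an arbitrarily high power of the threshold. Its proof begins with the standard cone property, cf.\ \cite{LZ}.

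\begin{lemma}\label{lem-uc}
For every integer $K\ge1$ there is $\ell=\ell(K)$ such that, for $L\ge\ell$ and $0<\delta<1$, the following holds outside an event of probability at most $e^{CL}\delta^K$. If
\[
E\in\RM,\qquad\|\psi\|=1,\qquad\|(H-E)\psi\|\le\delta,\qquad\|P_B\psi\|\ge\delta^{1/8},
\]
then $\|P_D\psi\|>\delta$ for every cube $D\subset B$ of side $\ell$.
\end{lemma}

\begin{pf}
Put $k=32(K+1)$, $b=6k$, $\ell=40b$ and $\eta=\delta^{1/4}$. Suppose that $E,\psi,D$ violate the conclusion.

\smallskip\noindent{\it Step 1: many large values.}
There is $x\in B$ with $|\psi(x)|\ge L^{-d/2}\eta^{1/2}$. One of the sites $x\pm16be_1$ lies in $B$; by symmetry we take the plus sign. If $v,v+e_1\in\Lambda$, the component of $(H-E)\psi$ at $v+e_1$ shows that
\[
|\psi(v)|\le\delta+C|\psi(v')|\quad\mbox{for some $v'\in\Lambda$ with $|v'-v|\le2$ and $v'_1>v_1$.}
\]
We apply this $8b$ times, starting at $x$, and keep every second site. We obtain $4b$ sites within distance $16b$ of $x$, whose first coordinates differ pairwise by at least $2$, and at which
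\[
|\psi|\ge\kappa:=cL^{-d/2}\eta^{1/2}.
\]

\smallskip\noindent{\it Step 2: paths.}
Let $o$ be a central site of $D$. At least $b$ of the $4b$ sites project into the same closed quadrant of the $(v_1,v_2)$-plane with vertex $(o_1,o_2)$. By symmetry we take it to be $\{v_1\ge o_1,\ v_2\le o_2\}$. Call these sites $s^1,\dots,s^b$, in the order of increasing first coordinate. Join $s^j$ to $o+2je_2\in D$ by the shortest path that adjusts the coordinates in the order $d,d-1,\dots,1$.

The $i$-th path lies in $\{v_1\le s^i_1,\ v_2\le o_2+2i\}$, while each point of the $j$-th path has $v_1=s^j_1$ or $v_2=o_2+2j$. For $i<j$, the two paths are therefore at distance at least $2$. We are in the setting of Lemma~\ref{lem-schur}, with $|\Omega|\le CL$, with $|\psi|\ge\kappa$ on $S'$, and with $\|P_S\psi\|\le\delta$.

\smallskip\noindent{\it Step 3: probability.}
There are at most $CL^{2d}$ possible families of paths. After rounding $E$ to $\delta\ZM$, there are at most $C/\delta$ possible energies, and $\|(H-E)\psi\|\le2\delta$. Fix the paths and the energy, and let $A$ be given by Lemma~\ref{lem-schur}. The event $\sigma_k(A)\le\eta$ has probability at most $e^{CL}\eta^{k/8}=e^{CL}\delta^{K+1}$.

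Now fix the potential outside $S'$, and suppose that $\sigma_k(A)>\eta$. By Lemma~\ref{lem-schur}(a), $\psi|_\Omega$ lies within $C\eta$ of the unit ball of a fixed space of dimension $k-1$. This space is spanned by the lowest $k-1$ right singular vectors of $A$, extended by zero to $S$. The ball has an $\eta$-net with at most $(3/\eta)^{2k}$ points. A point $\phi$ of the net with $\|\phi-\psi|_\Omega\|\le C\eta$ satisfies
\[
|\phi(v)|\ge\kappa/2,\qquad|((H_\Omega-E)\phi)(v)|\le C\eta\qquad\mbox{for all }v\in S'.
\]
For fixed $\phi$, this confines each $V_v$, $v\in S'$, to a fixed interval of length $C\eta/\kappa$. The conditional probability that such a $\phi$ exists is at most
\[
(3/\eta)^{2k}(C\eta/\kappa)^{6k}\le e^{CL}\eta^k\le e^{CL}\delta^{K+1}.
\]
Summing over the paths and energies proves the lemma.
\end{pf}

Let $\Psi$ be a $|\Lambda|\times n$ matrix over $\KM$ with orthonormal columns. We denote its rows by $\Psi(x)$, and we put $\alpha(\Psi)=\min_{\|\xi\|=1}\|P_B\Psi\xi\|$. We call $\Psi$ a {\it $\delta$-frame} if
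\[
\alpha(\Psi)^{64n}\ge\delta\qquad\mbox{and}\qquad\|H\Psi-\Psi\bfE\|\le\delta
\]
for some real matrix $\bfE={\rm diag}(E_1,\dots,E_n)$. For $\delta<1$, this implies $\|\bfE\|\le C$.

\begin{lemma}\label{lem-frame}
For every integer $K\ge1$ there is $\ell=\ell(K,n)\ge2$ such that, for $L\ge\ell$ and $0<\delta<1$, the following holds outside an event of probability at most $e^{CL}\delta^K$. For every $\delta$-frame $\Psi$, every cube $D\subset B$ of side $\ell$ and every $\xi\in\KM^n$,
\[
\|P_D\Psi\xi\|\ge\delta^{1/4}\|\xi\|.
\]
\end{lemma}

\begin{pf}
Let $\ell'$ be the length given by Lemma~\ref{lem-uc} for the exponent $4nK$. Put $\ell=\ell'+2n$ and $\gamma=\delta^{1/(4n)}$. Suppose that $\|\xi\|=1$ and $\|P_D\Psi\xi\|<\gamma^n$. Let $D'$ be the cube of side $\ell'$ concentric with $D$, and let $\xi_j=\prod_{i\le j}(\bfE-E_i)\xi$ for $0\le j\le n$. The vector $\Psi\xi_j$ differs from $\prod_{i\le j}(H-E_i)\Psi\xi$ by at most $C\delta$. As $H$ couples only nearest neighbors, $\|P_{D'}\Psi\xi_j\|\le C\gamma^n$.

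Since $\xi_n=0$, there is a first $j\le n-1$ with $\|\xi_{j+1}\|\le\gamma\|\xi_j\|$, and for this index $\|\xi_j\|\ge\gamma^{n-1}$. The unit vector $\psi=\Psi\xi_j/\|\xi_j\|$ satisfies
\[
\|(H-E_{j+1})\psi\|\le\gamma+\delta,\qquad\|P_{D'}\psi\|\le C\gamma,\qquad\|P_B\psi\|\ge\gamma^{1/16}\ge(C\gamma)^{1/8}.
\]
By Lemma~\ref{lem-uc}, with $C\gamma$ in place of $\delta$, this has probability at most $e^{CL}\gamma^{4nK}=e^{CL}\delta^K$.
\end{pf}

\subsection{Products of Eigenfunctions}

Let $\mathcal S$ be the space of selfadjoint $n\times n$ matrices over $\KM$, with the Hilbert--Schmidt norm $\|\cdot\|_2$. Its real dimension is $\nu$. The quantity
\[
\tau(\Psi)=\min_{Q\in\mathcal S,\ \|Q\|_2=1}\ \max_{x\in B}\ |\Psi(x)Q\Psi(x)^*|
\]
is positive exactly when the matrices $\Psi(x)^*\Psi(x)$, $x\in B$, span $\mathcal S$. The following transversality estimate is the main step of the proof.

\begin{prop}\label{prop-tau}
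For every integer $K\ge1$ there is $r=r(K,n,d)$ such that, for $L\ge r$ and $0<\delta<1$,
\[
\PM\big(\mbox{there is a $\delta$-frame $\Psi$ with }\tau(\Psi)\le\delta\big)\le e^{CL}\delta^K .
\]
\end{prop}

\begin{pf}
We solve the eigenvalue equation as a recursion in the direction $e_1$. For fixed boundary data, the smallness of $\tau$ costs a power of $\delta$ proportional to a volume. A net of boundary data, a device also used in \cite{DS}, costs only a power proportional to a surface.

\smallskip\noindent{\it Step 1: the recursion.}
After conjugation by a diagonal unitary matrix over $\KM$, we may assume that $h_{xy}=1$ on all bonds parallel to $e_1$. This changes neither the fluxes nor $\alpha$ and $\tau$. Let $\ell$ be as in Lemma~\ref{lem-frame}. Put $t=4d\ell$ and $r=5tm$, with an integer $m$ to be chosen at the end.

We may assume that $R=\{1,\dots,r\}^d\subset B$. Let $\partial R$ be the set of $v\in R$ with $v_1\le2$, or with $v_i\in\{1,r\}$ for some $i\ge2$. Then $|\partial R|\le2dr^{d-1}$. Fix a real diagonal $\bfE$, a matrix $Q\in\mathcal S$, and row vectors $\Phi(v)\in\KM^n$ for $v\in\partial R$. We call these the {\it data}. For $v+e_1\in R\setminus\partial R$, define recursively
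\begin{equation}\label{rec}
\Phi(v+e_1)=-\Phi(v)(V_v-\bfE)-\Phi(v-e_1)-\sum_{u\in\{\pm e_2,\dots,\pm e_d\}}h_{v,v+u}\Phi(v+u).
\end{equation}
We set $X(x,w)=\Phi(x)Q\Phi(w)^*$.

Differentiating (\ref{rec}) gives, for $x+e_1\in R\setminus\partial R$,
\begin{equation}\label{deriv}
\partial\Phi(y)/\partial V_x=-\Phi(x)\,G(y,x).
\end{equation}
Here the diagonal matrix $G(y,x)$ is the sum, over all paths from $x+e_1$ to $y$ in $R\setminus\partial R$, of the product of the weights of their steps. The steps are
\[
\begin{array}{lll}
\mbox{straight:}& v\to v+e_1,&\mbox{with weight }-(V_v-\bfE),\\
\mbox{diagonal:}& v\to v+e_1+u,&\mbox{with weight }-h_{v+u,v},\\
\mbox{double:}& v\to v+2e_1,&\mbox{with weight }-1 .
\end{array}
\]
Write $v_\perp=(v_2,\dots,v_d)$, and write $x\prec y$ if $y_1-x_1\ge1+|y_\perp-x_\perp|$. This relation is transitive. By (\ref{deriv}), $\Phi(y)$ is affine in each $V_x$, and it depends on $V_x$ only if $x\prec y$. Likewise, $G(y,x)$ depends on $V_v$ only if $x\prec v$.

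\smallskip\noindent{\it Step 2: one cell.}
Partition $R$ into $m^d$ cubes of side $5t$, and choose a central site $o$ in the same position in each. The {\it core} of $o$ is $o+[-t,t]^d$. It is disjoint from $\partial R$, and it contains the site $y=o+te_1$ and the cubes
\[
D^\pm=\{v:\ \ell\le\pm(v_2-o_2)<2\ell,\ \ 0\le v_i-o_i<\ell\mbox{ for }i\ne2\}.
\]
Given constants $c_1,C_1>0$, let $\mathcal E_o$ be the event that
\[
|X(y,y)|\le C_1\delta\quad\mbox{and}\quad|X(x,w)|\ge c_1\delta^{1/2}\mbox{ for some }x\in D^-,\ w\in D^+ .
\]
We claim that, for any fixed potential outside the core, $\mathcal E_o$ has probability at most $C\delta^{1/8}$.

It suffices to treat one pair $x,w$. Neither $x\prec w$ nor $w\prec x$ holds. Let $Z$ be the set of sites $v$ in the core with $x\prec v$ or $w\prec v$. Then $\Phi(x)$ and $\Phi(w)$ do not depend on the potential in $Z\cup\{x,w\}$. We fix all other variables. Then $X(y,y)$ is a polynomial of degree at most two in each remaining variable, and
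\begin{equation}\label{mixed}
\frac{\partial^2X(y,y)}{\partial V_x\,\partial V_w}=2\Re\big[\Phi(x)\,G(y,x)\,Q\,G(y,w)^*\,\Phi(w)^*\big].
\end{equation}
By Lemma~\ref{lem-poly} and Chebyshev's inequality, the claim follows once we show that the polynomial (\ref{mixed}) in $(V_v)_{v\in Z}$ has a coefficient of modulus at least $c|X(x,w)|$.

A path from $x+e_1$ to $y$ has at most $k_x=y_1-x_1-1-|y_\perp-x_\perp|$ straight steps. Call it {\it maximal} if equality holds. A maximal path has no double step and is monotone in each coordinate, so it stays in the core. The homogeneous part of $G(y,x)$ of top degree $k_x$ is thus a scalar polynomial $\gamma_x$, independent of $\bfE$. It is the sum over maximal paths, with weight $-V_v$ for a straight step. Define $k_w$ and $\gamma_w$ in the same way. The part of (\ref{mixed}) of degree $k_x+k_w$ is
\[
2\Re\big[\gamma_x\overline{\gamma_w}\,X(x,w)\big].
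\]

Call a maximal path {\it regular} if no two of its diagonal steps are consecutive and its last step is $e_1\pm e_2$. Regular paths from $x+e_1$ and from $w+e_1$ exist. Indeed, a maximal path has at most $d\ell$ diagonal steps, of which at least $\ell$ change the second coordinate, and it has at least $2d\ell$ straight steps. Every intermediate site of a regular path begins or ends a straight step. Hence no other maximal path with the same endpoints has the same monomial.

The polynomial $\gamma_x$ involves only sites with $v_2\le y_2$, and $\gamma_w$ only sites with $v_2\ge y_2$. For the monomials of regular paths, both inequalities are strict. Consequently, the product of the monomials of two regular paths, one from $x+e_1$ and one from $w+e_1$, arises in $\gamma_x\overline{\gamma_w}$ in only one way. Its coefficient in (\ref{mixed}) is $2\Re[\omega X(x,w)]$, where $|\omega|=1$.

In the real case, this coefficient has modulus $2|X(x,w)|$. In the magnetic case, we use two regular paths from $w+e_1$. They begin with the steps
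\[
e_1,\ e_1-e_2,\ e_1\qquad\mbox{and}\qquad e_1-e_2,\ e_1,\ e_1,
\]
respectively, and they agree afterwards. The two values of $\omega$ differ by a factor $e^{\pm i\theta}$, where $\theta$ is the flux through one plaquette parallel to $e_1,e_2$. By (H3), one of the two coefficients has modulus at least $c|X(x,w)|$. This proves the claim.

\smallskip\noindent{\it Step 3: all cells.}
Order the sites $o$ so that $o_1$ is nondecreasing. If $v$ lies in a later core than $v'$, then either $v_1>v'_1$, or $|v_\perp-v'_\perp|\ge3t$ and $|v_1-v'_1|\le2t$. In both cases $v\not\prec v'$. So $\mathcal E_o$ does not depend on the potential in later cores. Integrating over the cores in reverse order, we obtain, for fixed data,
\begin{equation}\label{cells}
\PM\Big(\bigcap_o\mathcal E_o\Big)\le(C\delta^{1/8})^{m^d}.
\end{equation}

\smallskip\noindent{\it Step 4: the net.}
Suppose that $\Psi$ is a $\delta$-frame with $\tau(\Psi)\le\delta$, and let $Q$ attain the minimum that defines $\tau(\Psi)$. Outside the exceptional event of Lemma~\ref{lem-frame}, we have $\|P_{D^-}\Psi Q\Psi^*P_{D^+}\|_2\ge\delta^{1/2}$ in every cell. Some entry of this matrix thus has modulus at least $\ell^{-d}\delta^{1/2}$.

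The data $(\bfE,Q,\Psi|_{\partial R})$ lie in a fixed bounded set of real dimension at most $k=4dnr^{d-1}+n+n^2$. This set has a deterministic $\delta$-net with at most $C\delta^{-k}$ points. Let $\Phi$ solve (\ref{rec}) for the nearest point of the net. Since $\Psi$ satisfies the same recursion up to errors $C\delta$, we have $\|\Phi(v)-\Psi(v)\|\le C\delta$ on $R$. Hence all the events $\mathcal E_o$ occur for these data, with $c_1=\ell^{-d}/2$ and a suitable $C_1$.

By (\ref{cells}), this has total probability at most $C\delta^{m^d/8-k}$. Since $k=O(m^{d-1})$, we can choose $m=m(K,n,d)$ with $m^d/8-k\ge K$. The constants in the last two steps depend on $m$, but the exponents used to choose $m$ do not depend on these constants.
\end{pf}

\subsection{Proof of Theorem~\ref{th-main}}

For $T\subset\Lambda$ with $|T|=\nu$, let $\mathcal J_T(\Psi)$ be the volume of the parallelepiped in $\mathcal S$ spanned by the matrices $\Psi(x)^*\Psi(x)$, $x\in T$. This is the Jacobian of the linear map $V_T\mapsto\Psi^*V_T\Psi$, where $V_T=(V_x)_{x\in T}$ acts by multiplication. Let $\Psi_\bfa$ be the matrix with columns $\psi_{a_1},\dots,\psi_{a_n}$. The value of $\mathcal J_T(\Psi_\bfa)$ does not depend on the phases of these columns.

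The next lemma refines the multiparameter spectral averaging of Aizenman and Warzel \cite{AW}. We follow their idea of changing variables and bounding the multiplicity by algebraic geometry. We use $\nu$ sites instead of $n$, and this produces the Vandermonde factor.

\begin{lemma}\label{lem-area}
Fix $T$ and the potential outside $T$. Let $\mathcal O\subset\RM^T$ be the open set on which $H$ has simple spectrum. For every Borel function $\varphi\ge0$,
\[
\int_{\mathcal O}\sum_\bfa\mathcal J_T(\Psi_\bfa)\,\varphi(\lambda_\bfa)\,dV_T\le C_n\int_{\RM^n}\varphi(E)\prod_{i<j}|E_i-E_j|^\beta\,dE ,
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{pf}
The left side is an integral over the disjoint union of copies of $\mathcal O$, one for each $\bfa$. On this union, $E_j=\lambda_{a_j}$ is smooth, and $dE_j=\langle\psi_{a_j},dV\psi_{a_j}\rangle$. Where $\mathcal J_T\ne0$, we have $dE_j\ne0$. We may therefore discard the points at which some $E_j$ lies in the finite set $\sigma(H_{\Lambda\setminus T})$.

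For $E$ outside this finite set, the vectors $\psi$ with $(H-E)\psi=0$ on $\Lambda\setminus T$ are parametrized by their values on $T$. They form a space of dimension $\nu$ that does not depend on $V_T$. The Gram--Schmidt procedure gives an isometry $U(E)$ from $\KM^\nu$ onto this space, smooth in $E$. Thus $\psi_{a_j}$ is a multiple of $\phi_j=U(E_j)c_j$ for some $c_j\in\KM^\nu$.

We split the domain into $\nu^n$ pieces according to the position $u_j$ of the first largest coordinate of each $c_j$, and we normalize by $c_j(u_j)=1$. Then $c_j$ is smooth in a neighborhood of the piece. On the piece, its coordinates have modulus at most $1$, and $\|\phi_j\|\ge1$. Take $\psi_{a_j}=\phi_j/\|\phi_j\|$. Differentiating $H\phi_j=E_j\phi_j$ gives, for $i<j$,
\[
\langle\psi_{a_i},dV\psi_{a_j}\rangle=\frac{E_j-E_i}{\|\phi_j\|}
\Big(\langle U(E_j)^*\psi_{a_i},dc_j\rangle+\langle\psi_{a_i},U'(E_j)c_j\rangle\,dE_j\Big).
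\]
Up to sign and a factor depending on $n$, the form $\mathcal J_T\,dV_T$ is the wedge product of $dE_1,\dots,dE_n$ with the real parts of these forms and, if $\beta=2$, their imaginary parts. The terms containing $U'$ drop out of this product. The coefficients of $dc_j$ have modulus at most $|E_i-E_j|$. Hence
\begin{equation}\label{jac}
\mathcal J_T(\Psi_\bfa)\le C_n\prod_{i<j}|E_i-E_j|^\beta\sum_F|\det DF| .
\end{equation}
The sum runs over the maps $F=(E_1,\dots,E_n,f_1,\dots,f_{\nu-n})$ in which each $f_l$ is the real or imaginary part of a coordinate of some $c_j$. Each $F$ maps the piece into $\RM^n\times[-1,1]^{\nu-n}$.

Fix a value $(E,s)$ of $F$. A preimage $(V_T,\bfa)$ is determined by $V_T$, because the spectrum is simple. It yields a solution $(V_T,c_1,\dots,c_n)$ of
\[
P_T(H-E_j)U(E_j)c_j=0,\qquad c_j(u_j)=1,\qquad f_l=s_l\qquad\mbox{for all }j,l .
\]
These are equations of degree at most two in $k\le\nu+2n\nu$ real unknowns. By simplicity of the spectrum, every nearby solution also comes from a preimage, with the same $\bfa$. So the solution is isolated if $\det DF\ne0$.

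By Milnor's theorem \cite{Mil}, a subset of $\RM^k$ defined by polynomial equations of degree at most two has at most $2\cdot3^{k-1}$ connected components. The number of preimages with $\det DF\ne0$ is therefore bounded in terms of $n$. The area formula, applied to each term of (\ref{jac}), proves the lemma.
\end{pf}

We now prove Theorem~\ref{th-main}. Let $L_0$ be the length $r$ of Proposition~\ref{prop-tau} for $K=2n^2+1\ge2\nu+1$. For $T\subset B$ with $|T|=\nu$, define
\[
Z_T=\sup\ \alpha(\Psi)^{64n\nu}\,\tau(\Psi)^{-\nu}\in[0,\infty].
\]
The supremum is over all $V_T\in[-M,M]^T$ and all $\Psi$ with $\alpha(\Psi)>0$ whose columns are orthonormal eigenfunctions of the resulting operator. Thus $Z_T$ depends only on the potential outside $T$. We claim that
\begin{equation}\label{ZT}
\EM\,Z_T\le e^{CL}.
\end{equation}

Let $0<s\le1/2$, and suppose that $Z_T>s^{-\nu}$. Then $\tau(\Psi)<s\,\alpha(\Psi)^{64n}$ for some $V_T$ and $\Psi$ as above. Choose $\delta=2^{-j}$ with
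\[
s\,\alpha(\Psi)^{64n}\le\delta<2s\,\alpha(\Psi)^{64n}.
\]
Then $\delta<2s$, and $\Psi$ is a $\delta$-frame with $\tau(\Psi)\le\delta$. It remains one if each coordinate of $V_T$ is changed by at most $\delta$. These changes fill a fraction at least $(\delta/2M)^\nu$ of $[-M,M]^T$.

We apply Proposition~\ref{prop-tau} to the model in which the $V_x$, $x\in T$, are uniformly distributed on $[-M,M]$. This model still satisfies (H1), and it has the same $Z_T$. We obtain
\[
\PM(Z_T>s^{-\nu})\le\sum_{\delta=2^{-j}<2s}(2M/\delta)^\nu\,e^{CL}\delta^{2\nu+1}\le e^{CL}s^{\nu+1},
\]
which implies (\ref{ZT}). In particular, almost surely $\tau(\Psi_\bfa)>0$ whenever $\alpha(\Psi_\bfa)>0$.

Next, if $\tau(\Psi)>0$, there is $T\subset B$ with $\mathcal J_T(\Psi)\ge\tau(\Psi)^\nu$. Indeed, suppose that fewer than $\nu$ sites have been chosen, and let $Q\in\mathcal S$ be a unit vector orthogonal to their matrices $\Psi(x)^*\Psi(x)$. The definition of $\tau$ provides a further site whose matrix has distance at least $\tau(\Psi)$ from the span of the previous ones.

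The Gram matrix $\Psi_\bfa^*P_B\Psi_\bfa$ is at most $1$, so $W_B(\bfa)\le\alpha(\Psi_\bfa)^2$. Altogether, almost surely,
\[
W_B(\bfa)^{32n\nu}\le\sum_{T\subset B,\ |T|=\nu}Z_T\,\mathcal J_T(\Psi_\bfa).
\]
We multiply by $\varphi(\lambda_\bfa)$ and sum over $\bfa$. In the term indexed by $T$, we integrate first over $V_T$, whose density is at most $M^\nu$, and use Lemma~\ref{lem-area}. We then integrate over the remaining variables and use (\ref{ZT}). There are at most $L^{d\nu}$ sets $T$, so (\ref{main}) follows.\hfill$\Box$

\section{Optimality of the Estimate and Related Remarks}\label{sec-opt}

In this section, $\Lambda=\{1,\dots,L\}^d$, all nearest-neighbor elements $h_{xy}$ equal $1$, and the $V_x$ have a common bounded density $\rho$. Thus $\nu=n(n+1)/2$. We use repeatedly that $H$ has $n$ eigenvalues in $[E-\epsilon,E+\epsilon]$ if $\|(H-E)\psi\|\le\epsilon\|\psi\|$ on a space of dimension $n$.

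\subsection{The Exponent}

\begin{prop}
Suppose that $\rho$ is bounded below by a positive constant near $E$. For every $n$ and every sufficiently large $L$, there is $c_L>0$ such that
\[
\PM(N_{[E-\epsilon,E+\epsilon]}\ge n)\ge c_L\,\epsilon^{n(n+1)/2}\qquad\mbox{for all small }\epsilon>0 .
\]
\end{prop}

\begin{pf}
For $v\in\RM^L$, let $\mu_1(v)>\dots>\mu_L(v)$ be the eigenvalues of the one-dimensional operator with potential $v$. They are simple and analytic in $v$. The Jacobian of $v\mapsto\mu(v)$ tends to $\pm1$ when the entries of $v$ move far apart, so it is nonzero at some arbitrarily small $v$. For $v^1,\dots,v^d$ near such a point, the numbers $\mu_k(v^i)$ are free parameters. We impose $\mu_k(v^1)=\mu_k(v^2)$ for $k\le n$, and choose them generically otherwise.

Put $k_*=\lceil L/2\rceil$ and
\[
V^0_x=E+v^1(x_1)-v^2(x_2)+\sum_{i\ge3}\big(v^i(x_i)-\mu_{k_*}(v^i)\big).
\]
Since $|\mu_{k_*}(0)|\le\pi/L$, all the $V^0_x$ are close to $E$ for large $L$. The one-dimensional operator with potential $-v^2$ has the eigenvalues $-\mu_k(v^2)$, and its eigenfunctions are those for $v^2$ multiplied by $(-1)^{x_2}$. By separation of variables, $E$ is an eigenvalue of $H_0+V^0$ of multiplicity exactly $n$. Let the columns of $\Psi$ be the corresponding product eigenfunctions.

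As the $v^i$ tend to $0$, these eigenfunctions tend to multiples of
\[
(-1)^{x_2}s_k(x_1)s_k(x_2)\prod_{i\ge3}s_{k_*}(x_i),\qquad s_k(j)=\sin\frac{\pi kj}{L+1},\qquad k\le n .
\]
Let $c_k$ denote the corresponding cosines, so that $2s_ks_l=c_{l-k}-c_{l+k}$. For $L>2n$, the functions $c_0,\dots,c_{2n}$ are linearly independent. Among the functions $(s_ks_l)\otimes(s_ks_l)$ with $k\le l\le n$, the term $c_{l-k}\otimes c_{l+k}$ occurs only for the pair $(k,l)$. Hence the $\nu$ products of columns of $\Psi$ are linearly independent when the $v^i$ are small.

For $V$ near $V^0$, let $S(V)\in\mathcal S$ be the Schur complement of $H-E$ on the range of $\Psi$. It is smooth and vanishes at $V^0$, where its differential $\Psi^*dV\,\Psi$ is onto. So $\|S(V)\|\le\epsilon$ with probability at least $c_L\epsilon^\nu$. For every $\xi\in\RM^n$ there is a vector $\psi$, linear in $\xi$, with $\Psi^*\psi=\xi$ and $(H-E)\psi=\Psi S(V)\xi$. Therefore $\|S(V)\|\le\epsilon$ implies $N_{[E-\epsilon,E+\epsilon]}\ge n$.
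\end{pf}

\subsection{The Exponential Factor}

At large disorder, there are $C,\mu>0$ such that, on every cube,
\begin{equation}\label{loc}
\EM\sum_a|\psi_a(x)\psi_a(y)|\le Ce^{-\mu|x-y|};
\end{equation}
see \cite{Ai,AWbook}. In this regime, the next result shows that for $n\ge2$ the factor $e^{CL}$ in (\ref{wegner}) cannot be replaced by $e^{o(L)}$.

\begin{prop}
Assume (H1) and (\ref{loc}). For every $n$ there is $c>0$ such that, for all large $L$, some interval $J$ with $0<|J|\le e^{-cL}$ satisfies $\PM(N_J\ge n)\ge c|J|^n$.
\end{prop}

\begin{pf}
Place $n$ disjoint cubes of side $\ell=\lfloor L/n\rfloor$ in $\Lambda$. For the restriction of $H$ to each of them, take the lowest eigenvalue $\lambda$ whose normalized eigenfunction $\psi$ has modulus at least $\ell^{-d/2}$ at a fixed central site. Extend $\psi$ by zero. By (\ref{loc}) and Chebyshev's inequality, there is $c'>0$ such that $\|(H-\lambda)\psi\|\le s:=e^{-c'L}$ with probability at least $1/2$.

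Since $|\lambda|\le M+2d$, there is an energy $E$ such that this event occurs together with $|\lambda-E|\le s$ with probability at least $cs$. The $n$ cubes are independent and identically distributed. With probability at least $(cs)^n$, we thus have $n$ orthonormal vectors on whose span $\|(H-E)\psi\|\le2\sqrt n\,s\|\psi\|$.
\end{pf}

\subsection{The Hypotheses}

Suppose that $\rho$ is bounded below near $0$, and let $J=[-\epsilon,\epsilon]$.

The length $L_0$ must in general grow with $n$. For $d=4$, write $k'=L+1-k$. The product modes with indices $(k,k',l,l')$ or $(k,l,k',l')$ give $n=2L^2-L$ independent null vectors of $H_0$. So $N_J\ge n$ whenever all $|V_x|\le\epsilon$. This has probability of order $\epsilon^{L^4}$, whereas $\nu>L^4$ for every $L\ge2$.

Some restriction on the tails of $\rho$ is needed as well. If $|V_x|\le c\epsilon$ and $|V_y|\ge1/(c\epsilon)$ at all neighbors $y$ of $x$, then $\psi=\delta_x-\sum_yV_y^{-1}\delta_y$ satisfies $\|H\psi\|=O(c\epsilon)$. If $\PM(|V_y|>t)$ decays like $1/\log t$, then $n$ separated configurations of this kind give $\PM(N_J\ge n)\ge\epsilon^{n+o(1)}$.

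We have not determined the smallest possible $L_0$. In the magnetic case, the exponent $n^2$ is the von Neumann--Wigner codimension, but we have not proved a matching lower bound.

\section{Appendix: Proof of Theorem~\ref{th-convex}}

The proof uses only monotonicity and rank-one interlacing. Monotonicity was used for Wegner estimates with singular distributions by Stollmann \cite{St}. Quantile representations of the potential appear in \cite{AGKW}, and interlacing is the basis of \cite{CGK}. We extend $\varphi$ to $\ZM$ by $\varphi(k)=\varphi(0)$ for $k<0$. Let $U=(U_x)_{x\in\Lambda}$ be uniformly distributed on $(0,1)^\Lambda$, and let $p=(p_x)_{x\in\Lambda}$.

\begin{lemma}\label{lem-convex}
Let $f:(0,\infty)^\Lambda\to\ZM$ be a Borel function that is nondecreasing, with oscillation at most $1$, in each variable. For every nondecreasing convex $\varphi$ on $\ZM$,
\[
\EM\,\varphi\big(f(U+p)-f(U)\big)\le\EM\,\varphi(\mathcal B).
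\]
\end{lemma}

\begin{pf}
Let $g,h:(0,\infty)\to\ZM$ be nondecreasing with oscillation at most $1$. Let $k=g(0+)-h(0+)$ and $0<q\le1$. We claim that
\begin{equation}\label{onesite}
\int_0^1\varphi\big(g(u+q)-h(u)\big)\,du\le q\,\varphi(k+1)+\int_q^1\varphi\big(g(u)-h(u)\big)\,du .
\end{equation}
Only the values of $\varphi$ at $k-1,k,k+1$ occur. On these points, $\varphi(t)$ is a constant plus a nonnegative combination of $t$ and $(t-k)_+$. Constants give equality. For $\varphi(t)=t$, the left side minus the right side is
\[
\int_1^{1+q}g-\int_0^qh-q(k+1)\le0.
\]
For $\varphi(t)=(t-k)_+$, let $s,s'\in(0,\infty]$ be the jump points of $g$ and $h$, and put $w=\min(1,s')-\max(q,s)$. The left side is $(w+q)_+$ and the right side is $q+w_+$. This proves (\ref{onesite}).

We now use induction on $|\Lambda|$, the empty case being trivial. Write $U=(U_x,U')$ and $p=(p_x,p')$. Let $\mathcal B'$ be the Bernoulli sum without the site $x$. Apply (\ref{onesite}) with $q=p_x$, $g(u)=f(u,U'+p')$ and $h(u)=f(u,U')$, and average over $U'$. We use the induction hypothesis for $f(0+,\cdot)$ with $\varphi(\cdot+1)$, and for each $f(u,\cdot)$ with $\varphi$. The resulting bound is
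\[
p_x\,\EM\,\varphi(\mathcal B'+1)+(1-p_x)\,\EM\,\varphi(\mathcal B')=\EM\,\varphi(\mathcal B).
\]
\end{pf}

Let $F(v)$ be the number of strictly positive eigenvalues of $H_0+v$. By interlacing, $F$ is nondecreasing, with oscillation at most $1$, in each $v_x$. We extend it to the value $v_x=+\infty$ by monotone limits. Then $N_J=F(V-E_-)-F(V-E_+)$.

Define $q_x(u)=\inf\{t:\PM(V_x\le t)\ge u\}$ for $0<u<1$, and $q_x(u)=+\infty$ for $u\ge1$. We may take $V_x=q_x(U_x)$. If $0<u<1$ and $t<q_x(u)$, then $\PM(V_x\le t+|J|)<u+p_x$. Hence $q_x(u+p_x)\ge q_x(u)+|J|$. With $f(u)=F\big((q_x(u_x)-E_+)_{x\in\Lambda}\big)$, this gives
\[
N_J\le f(U+p)-f(U).
\]
Lemma~\ref{lem-convex} now yields (\ref{convex}). The choice $\varphi(k)=\binom kn$ gives the first bound in (\ref{binomial}).

The second bound follows by a standard argument, cf.\ \cite{Be}. The sequence $t_k=\PM(\mathcal B\ge k)$, $k\in\ZM$, is log-concave, as a convolution of log-concave sequences. For an integer $j\ge1$, the choice $\varphi(k)=(k-n+j)_+$ gives
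\[
\PM(N_J\ge n)\le\frac1j\sum_{k>n-j}t_k .
\]
If $t_{n+1}=0$, take $j=1$. Otherwise put $r=t_{n+1}/t_n$, so that $t_k\le t_nr^{k-n}$ for all $k$. If $r=1$, then $t_n=1$ and there is nothing to prove. If $r<1$, choose $j$ with $\frac{j-1}j\le r\le\frac j{j+1}$. The function $(1-r)r^{j-1}$ decreases on this interval, and therefore
\[
\PM(N_J\ge n)\le\frac{t_n}{j(1-r)r^{j-1}}\le\Big(1+\frac1j\Big)^jt_n\le e\,t_n .
\]
\hfill$\Box$

\end{document}
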